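\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimal semisimple parts of PI-equivalent algebras]{Minimal semisimple parts of PI-equivalent algebras in arbitrary characteristic and signature}
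\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the $T$-ideal of identities of a finite dimensional algebra, with arbitrary multilinear operations, over a field $F$ which is algebraically closed (of any characteristic) or finite. We show that among the finite dimensional algebras with ideal of identities $\Gamma$ there is one whose semisimple part is a direct summand of the semisimple part of all the others. Over every other field this is false. Aljadeff and Karasik proved the result for associative algebras over algebraically closed fields of characteristic zero. We also prove it for Zariski closed associative algebras, which covers the $T$-ideal of every affine PI-algebra over every field. Finally, we show that the corresponding statement for Grassmann envelopes of superalgebras holds in every signature over an algebraically closed field of characteristic zero, and fails over every other field, already for associative superalgebras.
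\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $\Gamma=\Id(A)$ be the $T$-ideal of identities of a finite dimensional $F$-algebra $A$. The ideal $\Gamma$ does not determine the semisimple part of $A$, since $A$ and $A\times A$ are PI-equivalent. Aljadeff and Karasik \cite{AK} proved that it does determine a smallest one, provided the algebras are associative and $F$ is algebraically closed of characteristic zero: some algebra with ideal of identities $\Gamma$ has a semisimple part which is a direct summand of the semisimple part of every other. They proved the same for finite dimensional superalgebras whose Grassmann envelopes are PI-equivalent, which by Kemer's theory \cite{Kemer} accounts for all nonzero $T$-ideals, and for algebras graded by a finite group. Their proofs use multilinear polynomials and the Wedderburn--Malcev decomposition. They single out positive characteristic, and especially finite fields and Zariski closed algebras, as a setting to which the method does not readily extend.

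Our aim is to determine exactly over which fields these theorems hold, and to remove associativity. Let $\Omega$ be any set of operation symbols, each of arity at least one. An \emph{$\Omega$-algebra} is an $F$-space on which every $\omega\in\Omega$ acts as a multilinear operation. Subalgebras, ideals and identities refer to all the operations. Algebras need not be unital.

\begin{definition}
An $\Omega$-algebra is \emph{simple} if it has no ideals but $0$ and itself and some operation of arity at least two is nonzero on it. It is \emph{semisimple} if it is a finite (possibly empty) direct product of simple algebras. The \emph{semisimple part} $A_{ss}$ of a finite dimensional $\Omega$-algebra $A$ is its largest semisimple quotient.
\end{definition}

If $A$ is associative then $A_{ss}=A/J(A)$, where $J(A)$ is the Jacobson radical. If $A$ is a Lie algebra of characteristic zero then $A_{ss}$ is isomorphic to a Levi subalgebra. In general $A\to A_{ss}$ need not split and its kernel need not be nilpotent.

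\begin{theorem}\label{thm:fd}
Suppose $F$ is algebraically closed or finite, and let $\Gamma$ be the $T$-ideal of identities of a finite dimensional $\Omega$-algebra. Then there is a semisimple $\Omega$-algebra $U$ with the following properties.
\begin{enumerate}
\item Some finite dimensional $\Omega$-algebra $A$ has $\Id(A)=\Gamma$ and $A_{ss}\cong U$.
\item For every finite dimensional $\Omega$-algebra $B$ with $\Id(B)=\Gamma$, the algebra $U$ is a direct summand of $B_{ss}$.
\end{enumerate}
Moreover, for every $B$ as in $(2)$, an algebra $A$ as in $(1)$ can be found among the subalgebras of the finite direct powers of $B$.
\end{theorem}

Over a finite field an affine PI-algebra, for example $F[x]$, need not be PI-equivalent to a finite dimensional algebra. The substitute is due to Belov, Rowen and Vishne \cite{BRV1}. Given an algebraically closed field $K\supseteq F$, a \emph{Zariski closed algebra} is a Zariski closed $F$-subalgebra of a finite dimensional associative $K$-algebra. Relatively free affine PI-algebras over any field are representable, by theorems of Kemer and Belov (see \cite[Theorem 1.1]{BRV2}). Hence every affine associative PI-algebra has the same identities as some Zariski closed algebra, for suitable $K$.

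\begin{theorem}\label{thm:zar}
Let $F$ be any field, let $K\supseteq F$ be algebraically closed, and let $\Gamma$ be the $T$-ideal of identities over $F$ of a Zariski closed algebra. Then there is a semisimple $F$-algebra $U$ with the following properties.
\begin{enumerate}
\item Some Zariski closed algebra $A$ has $\Id(A)=\Gamma$ and $A/J(A)\cong U$.
\item For every Zariski closed algebra $B$ with $\Id(B)=\Gamma$, the algebra $U$ is a direct summand of $B/J(B)$.
\end{enumerate}
\end{theorem}

We turn to the nonaffine case. A \emph{superalgebra} is a $\mathbb Z_2$-graded $\Omega$-algebra whose operations respect the grading. Its ideals and its semisimple part are taken in the graded sense. Let $E=E_0\oplus E_1$ be the unital exterior algebra on countably many generators. The Grassmann envelope $E(A)=A_0\otimes E_0\oplus A_1\otimes E_1$ is an ungraded $\Omega$-algebra under
$\omega(a_1\otimes e_1,\dots,a_n\otimes e_n)=\omega(a_1,\dots,a_n)\otimes e_1\cdots e_n$.

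\begin{theorem}\label{thm:super}
Suppose $F$ is algebraically closed of characteristic zero, and let $\Gamma$ be the $T$-ideal of identities of the Grassmann envelope of a finite dimensional superalgebra of signature $\Omega$. Then there is a semisimple superalgebra $U$ with the following properties.
\begin{enumerate}
\item Some finite dimensional superalgebra $A$ has $\Id(E(A))=\Gamma$ and $A_{ss}\cong U$.
\item For every finite dimensional superalgebra $B$ with $\Id(E(B))=\Gamma$, the superalgebra $U$ is a direct summand of $B_{ss}$.
\end{enumerate}
Again $A$ can be found inside a finite direct power of any given $B$.
\end{theorem}

Here, in contrast with Theorem \ref{thm:fd}, the characteristic matters.

\begin{theorem}\label{thm:counter}
Over every field of positive characteristic there are finite dimensional associative superalgebras $A$ and $B$ with $\Id(E(A))=\Id(E(B))$ such that no finite dimensional superalgebra $D$ with $\Id(E(D))=\Id(E(A))$ has $D_{ss}$ a direct summand of both $A_{ss}$ and $B_{ss}$.
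\end{theorem}

\begin{remark}
Suppose $F$ is infinite and has a proper finite extension $F'$. The $F$-algebras $F$ and $F'$ are PI-equivalent and have no nonzero common summand, while a finite dimensional associative algebra with zero semisimple part is nilpotent. Thus Theorems \ref{thm:fd} and \ref{thm:super} fail over $F$. In view of Theorem \ref{thm:counter}, the hypotheses on $F$ in both theorems are therefore necessary as well as sufficient.
\end{remark}

Besides \cite{AK}, the closest earlier results are the following. Procesi \cite{Procesi} showed in characteristic zero, by means of varieties of semisimple representations, that PI-equivalent fundamental algebras have isomorphic semisimple parts. Finite dimensional prime $\Omega$-algebras are determined by their identities over algebraically closed fields by Razmyslov \cite[\S5]{Razmyslov}, and over finite fields by Bahturin, Martinez Correa, Diniz and Yasumura \cite{BCDY}. From \cite{AK} we take the plan of deleting simple components and then fusing the resulting algebras. Comparing families of representations is in the spirit of \cite{Procesi}. Annihilators of chief factors are familiar from the theory of critical groups \cite{KN} and are used in \cite{BCDY}. The main difference is that we construct no alternating polynomials. Instead we let the \emph{multiplicative monoid} of the multiplication algebra act on the polynomials of a $T$-ideal by substitution, and we read the semisimple part from the composition factors. This requires neither multilinearity nor a splitting.

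Theorem \ref{thm:fd} is proved in Section \ref{sec:fd} and Theorem \ref{thm:zar} in Section \ref{sec:zar}. Sections \ref{sec:super} and \ref{sec:counter} treat Grassmann envelopes. In Section \ref{sec:graded} we specialize to graded algebras and other familiar structures.

\section{Preliminaries and the proof of the finite dimensional case}\label{sec:fd}

In this section $F$ is algebraically closed or finite, and $A,B,C$ are finite dimensional $\Omega$-algebras.

Let $\Max(A)$ be the set of ideals $\fm$ with $A/\fm$ simple. If $\fm\in\Max(A)$ contains an intersection of ideals $H_1\cap H_2$, then it contains $H_1$ or $H_2$. Otherwise both would map onto $A/\fm$, and all operations of arity at least two would vanish there. By the Chinese remainder theorem, $\Max(A)$ is finite and $A_{ss}=\prod_{\fm\in\Max(A)}A/\fm$. For a simple algebra $L$ let $\mu_L(A)$ be the number of $\fm$ with $A/\fm\cong L$. For semisimple $U$ we write $U\mid A_{ss}$ if $U$ is isomorphic to a direct summand of $A_{ss}$. This holds if and only if $\mu_L(U)\le\mu_L(A)$ for all $L$, and if and only if $U$ is a homomorphic image of $A$. In particular two semisimple algebras have a greatest common summand.

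The first lemma is a form of the fusion lemma of \cite{AK} which needs no splitting.

\begin{lemma}\label{lem:fusion}
If $(C_i)_{ss}\mid U$ for $i=1,\dots,k$, then there is a subdirect product $C$ of $C_1,\dots,C_k$ with $C_{ss}\mid U$.
\end{lemma}

\begin{proof}
We may assume $k=2$. Let $T$ be the greatest common summand of $(C_1)_{ss}$ and $(C_2)_{ss}$, choose surjections $C_i\to T$, and let $C$ be the fibre product. The kernels $H_i$ of $C\to C_i$ satisfy $H_1\cap H_2=0$ and $C/(H_1+H_2)\cong T$. Every $\fm\in\Max(C)$ contains $H_1$ or $H_2$, so
\[
\mu_L(C)=\mu_L(C_1)+\mu_L(C_2)-\mu_L(T)=\max\{\mu_L(C_1),\mu_L(C_2)\}.\qedhere
\]
\end{proof}

Let $\M=\M(A)$ be the unital subalgebra of $\operatorname{End}_F(A)$ generated by the \emph{elementary operators} $x\mapsto\omega(a_1,\dots,x,\dots,a_n)$. The $\M$-submodules of $A$ are the ideals. Let $V_1,\dots,V_s$ be the simple $\M$-modules; all of them are composition factors of $A$. Choose orthogonal idempotents $\eps_1,\dots,\eps_s$ with sum $1$ lifting the corresponding central idempotents of $\M/\rad\M$. We identify sets of simple modules with subsets $\Sigma$ of $\{1,\dots,s\}$. Put $\eps_\Sigma=\sum_{j\in\Sigma}\eps_j$, and let $\fa_\Sigma\subseteq\M$ be the annihilator of $\bigoplus_{j\in\Sigma}V_j$.

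An ideal $H$ of $A$ \emph{annihilates} an $\M$-module if every elementary operator with some $a_i\in H$ acts on it as zero. Let $\Ann(\Sigma)$ be the largest ideal of $A$ annihilating all $V_j$, $j\in\Sigma$. Modulo $\fa_\Sigma$, an elementary operator depends only on the classes of the $a_i$ modulo $\Ann(\Sigma)$.

Now fix a $T$-ideal $I$ of the free $\Omega$-algebra on countably many variables. Let $I_{n,D}$ consist of the $f\in I$ of total degree at most $D$ in the variables $y=(y_1,\dots,y_n)$. Let $I_{n,D}(A)$ be the set of functions $A^n\to A$, $y\mapsto f(y,c)$, where $f\in I_{n,D}$ and $c$ is an assignment of elements of $A$ to the other variables. Since $I$ is closed under substitutions, this is a finite dimensional vector space, on which the multiplicative monoid of $\M$ acts from the right by
\[
(\varphi\cdot u)(y_1,\dots,y_n)=\varphi(uy_1,\dots,uy_n).
\]
The action is not additive in $u$. We write $[u]$ for the basis element of the monoid algebra corresponding to $u$.

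\begin{definition}
An \emph{$I$-factor} of $A$ is a composition factor $\Theta$ of one of the representations $I_{n,D}(A)$ of the monoid $\M$.
\end{definition}

Clearly $A$ has an $I$-factor if and only if $I\not\subseteq\Id(A)$. The matrix coefficients of an $I$-factor are polynomial functions on $\M$.

\begin{lemma}\label{lem:support}
Let $\Theta$ be an $I$-factor of $A$. Each $\Theta(1-\eps_j)$ is $0$ or $1$. The set $\Sigma=\{j:\Theta(1-\eps_j)=0\}$ does not depend on the choice of idempotents, and $\Theta(u)$ depends only on $u+\fa_\Sigma$.
\end{lemma}

\begin{proof}
The polynomial maps $A^n\to A$ of degree at most $D$ form a quotient of $\bigoplus_{i\le D}S^i((A^n)^*)\otimes A$, where the monoid acts on the first tensor factor. Filter $(A^n)^*$ by the powers of $\rad\M$. On the successive quotients of the induced filtration of $S^i((A^n)^*)$, the action of $u$ depends only on $u+\rad\M$. By the Jordan--H\"older theorem the same holds for $\Theta$. So $\Theta(1-\eps_j)$ is independent of the lifting. It is an idempotent commuting with the action, hence $0$ or $1$. Finally $\Theta(\eps_\Sigma)=\prod_{j\notin\Sigma}\Theta(1-\eps_j)=1$ and $\fa_\Sigma\eps_\Sigma\subseteq\rad\M$.
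\end{proof}

We call $\Sigma$ the \emph{support} of $\Theta$ and put
\[
Q(\Theta)=A/\Ann(\Sigma),\qquad d_I(A)=\max_\Theta\dim Q(\Theta),
\]
with $d_I(A)=-\infty$ if there are no $I$-factors. The elements
\[
e_\Sigma=\prod_{j\in\Sigma}\bigl([1]-[1-\eps_j]\bigr)\prod_{j\notin\Sigma}[1-\eps_j]=\sum_{T\subseteq\Sigma}(-1)^{|\Sigma\setminus T|}[\eps_T]
\]
are orthogonal idempotents with sum $[1]$. The idempotent $e_\Sigma$ acts as $1$ on the factors with support $\Sigma$ and as $0$ on the others. Hence $\Sigma$ is the support of an $I$-factor if and only if $e_\Sigma$ is nonzero on some $I_{n,D}(A)$. By a \emph{maximal support} we mean one which is maximal under inclusion among the supports of all $I$-factors of $A$.

\begin{lemma}\label{lem:maximal}
If $\Sigma$ is a maximal support, then there are $f\in I$ and tuples $b,c$ with entries in $\eps_\Sigma A$ such that
$\sum_{T\subseteq\Sigma}(-1)^{|\Sigma\setminus T|}f(\eps_Tb,c)\ne0$.
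\end{lemma}

\begin{proof}
For some $f\in I$ the function $g(y,c)=\sum_{T\subseteq\Sigma}(-1)^{|\Sigma\setminus T|}f(\eps_Ty,c)$ is nonzero. Regard $g$ as a function of \emph{all} its arguments $(y,c)$. Then $g\in I_{n',D'}(A)$ for suitable $n',D'$. For $j\in\Sigma$ we have $g\cdot[1-\eps_j]=0$, because the terms cancel in pairs. Thus $g\cdot e_{\Sigma'}=0$ unless $\Sigma'\supseteq\Sigma$, and by maximality unless $\Sigma'=\Sigma$. Therefore $g=g\cdot e_\Sigma$, and so $g=g\cdot[\eps_\Sigma]$.
\end{proof}

The next lemma will allow us to delete simple components.

\begin{lemma}\label{lem:descent}
Let $\Theta$ be an $I$-factor of $A$ with maximal support $\Sigma$. Let $H$ be an ideal such that $H+\Ann(\Sigma)=A$ and no composition factor of $A/H$ belongs to $\Sigma$. Then the algebra $H$ has an $I$-factor $\Theta'$ with $Q(\Theta')\cong Q(\Theta)$.
\end{lemma}

\begin{proof}
Let $\M'\subseteq\M$ be the unital subalgebra generated by the elementary operators with all $a_i\in H$. It maps onto $\M/\fa_\Sigma$, and by restriction onto $\M(H)$. The $V_j$, $j\in\Sigma$, are composition factors of $H$. So they are pairwise nonisomorphic simple modules over $\M'$ and over $\M(H)$.

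Lift the primitive central idempotents of $\M'/\rad\M'$ to orthogonal idempotents of $\M'$. Their nonzero restrictions to $H$ form a system of the same kind for $\M(H)$. For $j\in\Sigma$ let $\eta_j$ be the one corresponding to $V_j$. As $\eta_j$ acts as $1$ on $V_j$, we may choose the $\eps_j$ so that $\eps_j\in\eta_j\M\eta_j$ for $j\in\Sigma$. Then $\eta_T$ and $\eps_T$ agree on $\eps_\Sigma A$ for $T\subseteq\Sigma$. Also $\eps_\Sigma A\subseteq H$, since the idempotent $\eps_\Sigma$ kills every composition factor of $A/H$.

Take $f,b,c$ from Lemma \ref{lem:maximal}. The function $y\mapsto f(y,c)$ lies in some $I_{n,D}(H)$, and it is not killed by the idempotent $e_\Sigma$ formed from the $\eta_j$. Hence $H$ has an $I$-factor $\Theta'$ with support $\Sigma$. Finally, $H$ maps onto $A/\Ann(\Sigma)$ and acts on the $V_j$ through this quotient. So the annihilator of $\Sigma$ in $H$ is $H\cap\Ann(\Sigma)$, and $Q(\Theta')\cong Q(\Theta)$.
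\end{proof}

To compare the factors of different algebras we make them modules over one ring. Fix variables $z_1,\dots,z_m$, distinct from the $y_i$, and one more variable $t$. Let $W$ be the space of polynomials in $t,z_1,\dots,z_m$ which are homogeneous of degree one in $t$. Under substitution for $t$ it is an associative algebra with unit $t$, generated by the elements $\omega(h_1,\dots,t,\dots,h_n)$, where the $h_i$ are polynomials in the $z$'s. Let $R$ be the monoid algebra over $F$ of the multiplicative monoid of $W$. It acts on $I_{n,D}$ by the substitutions $y_i\mapsto u(y_i)$, $u\in W$.

Every $z\in A^m$ defines an algebra homomorphism $\rho_z\colon W\to\M(A)$. Through it, $I_{n,D}(A)$ and each $I$-factor $\Theta$ become $R$-modules $I_{n,D}(A)_z$ and $\Theta_z$. For fixed $n,D$ we have
\begin{equation}\label{eq:J}
\fJ(A):=\bigcap_{z\in A^m}\ann_R I_{n,D}(A)_z=\{r\in R: I_{n,D}\cdot r\subseteq\Id(A)\}.
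\end{equation}
Indeed, the value of $f\cdot r$ at $(y,z,c)$ is obtained by applying $r$, through $\rho_z$, to the function $f(\,\cdot\,,z,c)$. After renaming variables, every element of $I_{n,D}(A)$ has this form with $f$ free of the $z$'s. Consequently $\Id(B)\subseteq\Id(C)$ implies $\fJ(B)\subseteq\fJ(C)$.

The module $\Theta_z$ depends only on the image of $z$ in $Q(\Theta)^m$, and its matrix coefficients are polynomial in that image. So we may regard $z$ as a point of $Q(\Theta)^m$. If $z$ spans $Q(\Theta)$, then $\rho_z$ maps $W$ onto $\M/\fa_\Sigma$, and $\Theta_z$ is simple.

\begin{lemma}\label{lem:kernel}
Let $\Theta,\Theta'$ be $I$-factors of $C,B$ respectively, and put $Q=Q(\Theta)$, $Q'=Q(\Theta')$. Suppose $z\in Q^m$ spans $Q$, $z'\in Q'^m$, and $\Theta_z$ is isomorphic to a subquotient of $\Theta'_{z'}$. Then $z'_i\mapsto z_i$ defines a homomorphism from the subalgebra of $Q'$ generated by $z'$ onto $Q$.
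\end{lemma}

\begin{proof}
Let $\Sigma,\Sigma'$ be the supports. Let $N$ be the ideal of polynomials $h$ in $z_1,\dots,z_m$ with $h(z')=0$ in $Q'$. Let $\mathfrak b$ be the ideal of $W$ generated by the $\omega(h_1,\dots,t,\dots,h_n)$ with some $h_i\in N$. Then $\rho_{z'}(\mathfrak b)\subseteq\fa_{\Sigma'}$.

The image of $\mathfrak b$ in the semisimple algebra $\M(C)/\fa_\Sigma$ is an ideal. If it were nonzero, some $b\in\mathfrak b$ would map to the class of an $\eps_j$ with $j\in\Sigma$. Then $[t-b]$ would act as $0$ on $\Theta_z$ and as $1$ on $\Theta'_{z'}$, which is impossible. So this image is zero. It follows that the preimage in $C$ of the ideal $\{h(z):h\in N\}$ of $Q$ annihilates $\Sigma$. Hence $h(z)=0$ in $Q$ for all $h\in N$.
\end{proof}

We recall some standard facts on a prime PI-algebra $P$ over $F$ (see \cite[Chapter 1]{Rowen} and \cite[Chapters 3 and 10]{KL}). Inverting the nonzero central elements of $P$ gives a central simple algebra, with centre $k_0$ say, and $\GK P=\trdeg_Fk_0$. If this number is finite, every proper homomorphic image of $P$ has smaller Gelfand--Kirillov dimension. An $F$-subalgebra $P$ of $M_\ell(k)$ which spans $M_\ell(k)$ over the field $k$ is prime. In that case $k_0\subseteq k$, and the characteristic polynomials of the elements of $P$ are their reduced characteristic polynomials over $k_0$.

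\begin{lemma}[Main Lemma]\label{lem:main}
The following hold.
\begin{enumerate}
\item If $\Id(B)\subseteq\Id(C)$, then $d_I(C)\le d_I(B)$.
\item Let $\mathcal A,\mathcal B$ be families of finite dimensional algebras such that each member of either family satisfies all identities of some member of the other. Suppose $d=\sup_{A\in\mathcal A}d_I(A)$ is an integer. Then there are $I$-factors $\Theta$ of a member of $\mathcal A$ and $\Theta'$ of a member of $\mathcal B$ such that $Q(\Theta)\cong Q(\Theta')$ and $\dim Q(\Theta)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $d\ge0$ and $m>d^2$, and consider only algebras with $d_I\le d$. We shall attach to their $I$-factors integers $0\le\delta(\Theta)\le md$ with two properties.
\begin{enumerate}
\item[(a)] If $\delta(\Theta)\le\delta(\Theta')$, then $\dim Q(\Theta)\le\dim Q(\Theta')$.
\item[(b)] If $\Id(B)\subseteq\Id(C)$ and $\Theta$ is an $I$-factor of $C$, then $B$ has an $I$-factor $\Theta'$ with $\delta(\Theta)\le\delta(\Theta')$, and such that $Q(\Theta)\cong Q(\Theta')$ in case of equality.
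\end{enumerate}
Then (1) follows by taking $d$ large. By (1), the supremum in (2) is the same for both families. Now (2) follows by applying (a) and (b) to a factor with the largest $\delta$ in $\mathcal A\cup\mathcal B$.

\emph{Suppose $F$ is finite.} Put $\delta(\Theta)=\dim Q(\Theta)$. To prove (b), let $\Theta$ occur in $I_{n,D}(C)$ and let $z$ span $Q(\Theta)$. The simple module $\Theta_z$ is killed by $\fJ(C)\supseteq\fJ(B)$. The algebra $R/\fJ(B)$ acts faithfully on the finite dimensional module $\bigoplus_{z'\in B^m}I_{n,D}(B)_{z'}$. Hence $\Theta_z$ is a composition factor of that module, and so of some $\Theta'_{z'}$. By Lemma \ref{lem:kernel}, $Q(\Theta)$ is a quotient of a subalgebra of $Q(\Theta')$, and (b) follows.

\emph{Suppose $F$ is algebraically closed.} Write $Q=Q(\Theta)$ and put
\[
\fp(\Theta)=\bigcap_{z\in Q^m}\ann_R\Theta_z,\qquad\delta(\Theta)=\GK R/\fp(\Theta).
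\]
The generic point of $Q^m$ embeds $R/\fp(\Theta)$ in $M_\ell(k)$, where $\ell=\dim\Theta$ and $k$ is the function field of $Q^m$. The image spans $M_\ell(k)$, because it does so after specializing to a spanning tuple, by Burnside's theorem. Thus $\fp(\Theta)$ is prime, and $\delta(\Theta)$ is the transcendence degree of a subfield $k_0\subseteq k$ containing the functions $\tau_r(z)=\tr\Theta_z(r)$, $r\in R$.

Simple modules of finite dimension over an algebraically closed field are determined by their characters, in any characteristic. So by Lemma \ref{lem:kernel}, two spanning tuples on which all $\tau_r$ agree lie in one $GL(Q)$-orbit. Finitely many of the $\tau_r(z)-\tau_r(z')$ generate the same ideal of polynomial functions on $Q^m\times Q^m$ as all of them. The corresponding $\tau_r$ define a morphism on the open set of spanning tuples whose fibres have dimension at most $d^2$. Therefore
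\[
m\dim Q-d^2\le\delta(\Theta)\le m\dim Q,
\]
which gives (a).

To prove (b), let $\Theta$ occur in $I_{n,D}(C)$. Then $\fp(\Theta)\supseteq\fJ(C)\supseteq\fJ(B)$. The ideal $\fJ(B)$ contains a product of the ideals $\fp(\Theta')$, where $\Theta'$ runs through a composition series of $I_{n,D}(B)$. Hence $\fp(\Theta)\supseteq\fp(\Theta')$ for one of them, and $\delta(\Theta)\le\delta(\Theta')$.

In case of equality we have $\fp(\Theta)=\fp(\Theta')$. Then $k_0$ is embedded in the function fields of both $Q^m$ and $Q(\Theta')^m$, and in both the trace of $r$ is its reduced trace. Embed the two function fields over $k_0$ in a common field. The generic points then solve the system
\[
\tr\Theta_z(r)=\tr\Theta'_{z'}(r)\quad(r\in R),
\]
and both are spanning tuples. Spanning is expressed by the nonvanishing of a minor, so by the Nullstellensatz there is such a solution $(z,z')$ over $F$. For it $\Theta_z\cong\Theta'_{z'}$. Applying Lemma \ref{lem:kernel} in both directions gives $Q(\Theta)\cong Q(\Theta')$.
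\end{proof}

Let $\mathcal C(A)$ be the smallest family of subalgebras of $A$ which contains $A$ and, along with each member $C$, all the ideals in $\Max(C)$. This family is finite, and it contains an algebra with zero semisimple part.

\begin{proposition}\label{prop:gcd}
Suppose $\Id(A)=\Id(B)$, and let $U$ be the greatest common summand of $A_{ss}$ and $B_{ss}$. Then $\Id(A)$ is the intersection of the ideals $\Id(C)$ over those $C\in\mathcal C(A)$ with $C_{ss}\mid U$.
\end{proposition}

\begin{proof}
Let $I$ be this intersection. It contains $\Id(A)$; suppose the inclusion is strict. By the Main Lemma there is an algebra $Q$ of dimension $d_I(A)$ which arises from an $I$-factor of $A$ and from an $I$-factor of $B$. Since $Q$ is a quotient of both algebras, $Q_{ss}\mid U$.

Choose $C\in\mathcal C(A)$ of least dimension having an $I$-factor $\Theta$ with $Q(\Theta)\cong Q$. Enlarging the support replaces $Q(\Theta)$ by an algebra mapping onto it, and $d_I(C)\le d_I(A)=\dim Q$. So we may assume that the support $\Sigma$ of $\Theta$ is maximal.

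Suppose some $\fm\in\Max(C)$ does not contain $\Ann(\Sigma)$. Then $\fm+\Ann(\Sigma)=C$. The simple module $C/\fm$ is annihilated by $\fm$ but not by $C$, so it does not belong to $\Sigma$. Lemma \ref{lem:descent} applied to $\fm$ now contradicts the choice of $C$.

Thus every $\fm\in\Max(C)$ contains $\Ann(\Sigma)$, that is, $C_{ss}\cong Q_{ss}$. But then $C_{ss}\mid U$, so $I\subseteq\Id(C)$, and $C$ has no $I$-factors. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
Among the algebras with ideal of identities $\Gamma$ choose $A_0$ with $U=(A_0)_{ss}$ of least dimension. Let $\Id(B)=\Gamma$, and let $U'$ be the greatest common summand of $B_{ss}$ and $U$. Apply Proposition \ref{prop:gcd} to the pair $B,A_0$, and then Lemma \ref{lem:fusion}. We obtain a subalgebra $A$ of a finite power of $B$ with $\Id(A)=\Gamma$ and $A_{ss}\mid U'$. By minimality $A_{ss}\cong U'\cong U$, so $U\mid B_{ss}$.
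\end{proof}

\begin{remark}
If $A$ is simple then $\mathcal C(A)=\{A,0\}$. So Proposition \ref{prop:gcd} shows that $A$ is a quotient of every finite dimensional algebra PI-equivalent to it. In particular we recover the theorems of \cite{Razmyslov} and \cite{BCDY} for simple algebras over algebraically closed or finite fields.
\end{remark}

\section{Zariski closed algebras}\label{sec:zar}

In this section $F$ is arbitrary, $K\supseteq F$ is algebraically closed, algebras are associative, and identities have coefficients in $F$.

Let $A$ be Zariski closed and let $KA$ be its $K$-span. We use the following facts from \cite[\S3]{BRV1}. The radical $J(A)=A\cap J(KA)$ is nilpotent. The algebra $A_{ss}=A/J(A)$ is closed in $KA/J(KA)$ and is a product of simple algebras $S_1\times\dots\times S_s$. Each $S_j$ is the image of $A$ in a simple component $M_n(K)$ of $KA/J(KA)$, and this image is either finite or all of $M_n(K)$. If $F$ is infinite, then $A=KA$.

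We write $A_{ss}=S_\infty\times S_\fin$, where $S_\fin$ is finite and $S_\infty$ is a product of matrix algebras over $K$, called \emph{blocks}. The $F$-algebra isomorphism $S_\infty\times S_\fin\to A_{ss}\subseteq KA/J(KA)$ can be chosen to be a morphism of varieties. This is clear if $F$ is infinite. If $F$ is finite, the projections give a bijective homomorphism of algebraic groups in the opposite direction. It is a purely inseparable isogeny, so its inverse becomes a morphism after composition with a high power of the Frobenius map of $S_\infty$ over $F$.

We adapt the definitions of Section \ref{sec:fd}. Let $I_{n,D}(A)$ now be the $K$-span of the functions $A^n\to KA$, $y\mapsto f(y,c)$, with $f\in I_{n,D}$. The monoid $1+A$, formed in the unital hull of $A$, acts on it through left multiplication of the arguments. The $I$-factors are the composition factors over $K$. Let $\eps_1,\dots,\eps_s\in A$ be orthogonal idempotents lifting the units of the $S_j$.

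The proof of Lemma \ref{lem:support} applies, with $KA$ filtered by the powers of $J(KA)$. It shows that an $I$-factor $\Theta$ has a support $\Sigma=\{j:\Theta(1-\eps_j)=0\}$ and is a representation of the multiplicative monoid of
\[
Q=Q(\Theta)=\prod_{j\in\Sigma}S_j=Q_\infty\times Q_\fin,
\]
polynomial on $Q_\infty$. Being simple, it is a tensor product $\Theta_\infty\otimes\Theta_\fin$. On diagonal matrices $\Theta_\infty$ is a sum of \emph{weights}, which are monomials in the diagonal entries. By density, the eigenvalues of $\Theta_\infty(a)$ for any $a\in Q_\infty$ are the weights evaluated at the eigenvalues of $a$. Each weight involves every block, by the definition of the support. The set of weights is stable under permutations within blocks. So every diagonal entry occurs in some weight.

Fix $m\ge2$. Let $R$ be the monoid algebra over $F$ of $W=1+F\langle z_1,\dots,z_m\rangle$, where the free algebra is nonunital. We get $R$-modules $\Theta_z$ as before, and \eqref{eq:J} holds with the same proof.

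Let $\tilde K\supset K$ be algebraically closed of infinite transcendence degree over $K$. Let $\tilde Q_\infty$ be the product of the corresponding matrix algebras over $\tilde K$, put $\tilde Q=\tilde Q_\infty\times Q_\fin$, and extend $\Theta$ to $\tilde Q$. For each $Q$ fix a tuple $\xi\in\tilde Q_\infty^m$ whose matrix entries are algebraically independent over $K$. Then
\begin{equation}\label{eq:generic}
\bigcap_{z\in Q^m}\ann_R\Theta_z=\bigcap_{w\in Q_\fin^m}\ann_R\Theta_{(\xi,w)}.
\end{equation}
Let $\delta(Q)$ be the transcendence degree over $F$ of the field generated by the eigenvalues of all $h(\xi)$, $h\in F\langle z_1,\dots,z_m\rangle$. It is finite, and it is a sum of positive contributions of the blocks, each depending only on $m$ and the size of the block. The \emph{size} of $Q$ is the pair $(\delta(Q),|Q_\fin|)$, ordered lexicographically. A proper summand of $Q$ has smaller size.

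\begin{lemma}\label{lem:dense}
Let $w\in Q_\fin^m$ generate the subalgebra $S$.
\begin{enumerate}
\item If the entries of $\zeta\in\tilde Q_\infty^m$ are algebraically independent over $F$, then the $F$-algebra generated by $(\zeta,w)$ is Zariski dense in $\tilde Q_\infty\times S$.
\item For each composition factor $\theta$ of $\Theta_{(\xi,w)}$ over $\tilde K$, the algebra $R/\ann_R\theta$ is prime PI, of Gelfand--Kirillov dimension at most $\delta(Q)$.
\item If $S=Q_\fin$, then $\Theta_{(\xi,w)}$ is irreducible over $\tilde K$ and equality holds in $(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure $C$ is an $F$-subalgebra. Choose $N\ge1$ such that $e=w_1^N$ is idempotent. The eigenvalues of $\zeta_1$ are algebraically independent. So the powers of $\zeta_1^N$ are dense in the algebra $\Delta$ of matrices which are diagonal in its eigenbases. Thus $\Delta\times\{e\}\subseteq C$, and by subtraction $\Delta\times0\subseteq C$. In particular $C$ contains the scalars of each block. Two generic matrices generate a full matrix algebra, so $\tilde Q_\infty\times0\subseteq C$, as required.

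(2) By Burnside's theorem $\theta(R)$ spans a matrix algebra over $\tilde K$, so it is prime PI. Since the trace form is nondegenerate, $\theta(R)$ lies in a finite dimensional algebra over the field generated by the traces $\tr\theta(u)$, $u\in W$. The eigenvalues of $\Theta_\fin$ are $0$ or roots of unity. Hence these traces are algebraic over the field defining $\delta(Q)$.

(3) Irreducibility follows from (1). Let $k_0\subseteq\tilde K$ be the centre of the quotient ring of $R/\ann_R\Theta_{(\xi,w)}$. It suffices to show that the eigenvalues $\lambda_1,\lambda_2,\dots$ of any $h(\xi)$ are algebraic over $k_0$. If $\lambda_1$ is not, take a valuation $v$ of $\tilde K$, trivial on $k_0$, with $v(\lambda_1)<0$. Let $P_1\in F[x]$ be a nonzero polynomial which vanishes at $h(w)$, and also at the residue of $\lambda_i$ whenever $v(\lambda_i)\ge0$ and that residue is algebraic over $F$. Put $P=1+xP_1$. Then $v(P(\lambda_i))\le0$ for all $i$, and $v(P(\lambda_1))<0$.

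The element $u=P(h)$ lies in $W$ and evaluates to $(P(h(\xi)),1)$. A weight involving the position of $\lambda_1$ gives an eigenvalue of $\Theta_{(\xi,w)}(u)$ of negative valuation. But this eigenvalue is algebraic over $k_0$, a contradiction.
\end{proof}

Here is the Main Lemma in the present setting.

\begin{lemma}\label{lem:mainzar}
Let $A,B$ be Zariski closed with $\Id(B)\subseteq\Id(A)$. Let $\Theta$ be an $I$-factor of $A$, and suppose $Q=Q(\Theta)$ has $Q_\fin$ generated by $m$ elements. Then $B$ has an $I$-factor $\Theta'$ such that $Q'=Q(\Theta')$ either has larger size than $Q$ or is isomorphic to $Q$.
\end{lemma}

\begin{proof}
Let $w$ generate $Q_\fin$. The prime ideal $\fp=\ann_R\Theta_{(\xi,w)}$ contains $\fJ(A)\supseteq\fJ(B)$. By \eqref{eq:J} and \eqref{eq:generic}, $\fJ(B)$ contains a finite product of ideals $\ann_R\theta$, where each $\theta$ is a composition factor of some $\Theta'_{(\xi',w')}$ and $\Theta'$ is an $I$-factor of $B$. So $\fp$ contains one of them. Lemma \ref{lem:dense} gives $\delta(Q)\le\delta(Q')$. We may assume equality, and then $\fp=\ann_R\theta$.

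The two irreducible representations give two $F$-embeddings in $\tilde K$ of the centre of the quotient ring of $R/\fp$. This centre has finite transcendence degree, so the embeddings differ by an $F$-automorphism $\sigma$ of $\tilde K$. Apply $\sigma$ to the coefficients of $\Theta'$, obtaining $\Theta''$, and put $\zeta=\sigma(\xi')$. Comparing characters, we see that $\Theta_{(\xi,w)}$ is a subquotient of $\Theta''_{(\zeta,w')}$.

Let $C\subseteq\tilde Q\times\tilde Q'$ be the Zariski closure of the $F$-algebra generated by the pairs $((\xi_i,w_i),(\zeta_i,w_i'))$. Homomorphic images of algebraic groups are closed. So by Lemma \ref{lem:dense}(1) the two projections of $C$ are $\tilde Q$ and $\tilde Q'_\infty\times S$, where $S\subseteq Q'_\fin$ is generated by $w'$.

The subspaces and the linear map which exhibit the subquotient are compatible with the action of a dense subset of $1+C$, hence with all of $1+C$. Therefore $(a,0)\in C$ implies $\Theta(1-a)=1$. Such elements $a$ form an ideal of $\tilde Q$ containing the unit of no simple component, and so this ideal is zero. Thus $\tilde Q$ is a homomorphic image of $\tilde Q'_\infty\times S$.

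It follows that $Q_\infty$ is a summand of $Q'_\infty$ and that $Q_\fin$ is a quotient of $S$. As $\delta(Q)=\delta(Q')$, we have $Q_\infty\cong Q'_\infty$. Finally, either $|Q_\fin|<|Q'_\fin|$ or $Q_\fin\cong Q'_\fin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zar}]
Let $\Id(A)=\Id(B)=\Gamma$, and let $U$ be the greatest common summand of $A_{ss}$ and $B_{ss}$. Let $A_\Sigma$ be the preimage in $A$ of $\prod_{j\in\Sigma}S_j$. It is Zariski closed, with that product as its semisimple part. Let $I$ be the intersection of the $\Id(A_\Sigma)$ over those $\Sigma$ with $(A_\Sigma)_{ss}\mid U$. We claim $I=\Gamma$.

Suppose not. Take $m\ge2$ so that the finite parts of $A_{ss}$ and $B_{ss}$ are generated by $m$ elements. Choose $Q$ of largest size arising from an $I$-factor of $A$ or $B$. By Lemma \ref{lem:mainzar} it arises from both, so $Q\mid U$. The corresponding support $\Sigma$ for $A$ is maximal. The proof of Lemma \ref{lem:maximal} applies with $\prod_{j\notin T}(1-\eps_j)$ in place of $\eps_T$. It gives $f\in I$ with a nonzero value on $\prod_{j\notin\Sigma}(1-\eps_j)A\subseteq A_\Sigma$. Since $(A_\Sigma)_{ss}=Q$, this contradicts the definition of $I$.

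Now fuse these algebras $A_\Sigma$ as in Lemma \ref{lem:fusion}. The surjections onto infinite simple algebras may be taken to be restrictions of $K$-linear maps. Those onto finite simple algebras have closed kernels of finite index. So the fibre products are Zariski closed, and we get a Zariski closed $C$ with $\Id(C)=\Gamma$ and $C_{ss}\mid U$. If $A$ was chosen with the fewest simple components in $A_{ss}$, this forces $A_{ss}\cong U$, and hence $A_{ss}\mid B_{ss}$.
\end{proof}

\section{Nonaffine algebras}\label{sec:super}

In this section $F$ is algebraically closed of characteristic zero. We regard a superalgebra as an algebra of signature $\Omega\cup\{\pi_0,\pi_1\}$, where the $\pi_i$ are the projections onto the homogeneous components. We write $\Id_2$ for identities in this signature. Section \ref{sec:fd} applies to it.

For a supercommutative algebra $\Lambda$, let $A_\Lambda$ be $A\otimes\Lambda$ with the total grading and the operations
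\[
\omega(a_1\otimes\lambda_1,\dots,a_n\otimes\lambda_n)=(-1)^{\sum_{i<j}|\lambda_i||a_j|}\,\omega(a_1,\dots,a_n)\otimes\lambda_1\cdots\lambda_n.
\]
Let $\Lambda_r\subset E$ be the exterior algebra on $r$ generators and $\Lambda_r^+$ its augmentation ideal. The first part of the next lemma is a form of Kemer's sign rule \cite{Kemer}.

\begin{lemma}\label{lem:sign}
Let $A,B,C$ be finite dimensional superalgebras.
\begin{enumerate}
\item $\Id(E(A))=\Id(E(B))$ if and only if $\Id_2(A_E)=\Id_2(B_E)$.
\item If $\Id_2(B_E)\subseteq\Id_2(C)$, then $\Id_2(B_{\Lambda_r})\subseteq\Id_2(C)$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider a multilinear $f$ in homogeneous variables $x_i$ of parities $p_i$. Substitute $x_i=a_i\otimes\lambda_i$, with $\alpha_i=|a_i|$ and $\beta_i=|\lambda_i|=\alpha_i+p_i$, and put the $\lambda_i$ in their natural order. Apart from a sign common to all monomials, each inverted pair $i,j$ in a monomial contributes the sign
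\[
(-1)^{\beta_i\beta_j+\beta_i\alpha_j+\beta_j\alpha_i}=(-1)^{p_ip_j}(-1)^{\alpha_i\alpha_j}.
\]
In an evaluation on $E(A)$ it contributes $(-1)^{\alpha_i\alpha_j}$. Let $f^*$ be the ungraded polynomial obtained by multiplying each monomial of $f$ by $(-1)^{p_ip_j}$ for each inverted pair. Then $f\in\Id_2(A_E)$ if and only if $f^*\in\Id(E(A))$. This proves (1).

(2) Let $s=\dim C$ and $r=s\dim B$. Every value on $C$ of an identity of $B_{\Lambda_r}$ is a value of an identity $f$ of $B_{\Lambda_r}$ in $s$ homogeneous variables. Form $s$ generic homogeneous elements $\sum_bb\otimes\xi_{i,b}$, where $b$ runs over a homogeneous basis of $B$ and the $\xi_{i,b}$ are free supercommuting variables. At most $r$ of the $\xi_{i,b}$ are odd, and $F$ is infinite, so $f$ vanishes on these elements. By specialization $f$ vanishes on $B_E$, hence on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
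Suppose $\Id(E(A))=\Id(E(B))$, and let $U$ be the greatest common summand of $A_{ss}$ and $B_{ss}$. Let $I$ be the intersection of the $\Id_2(C_E)$ over those $C\in\mathcal C(A)$ with $C_{ss}\mid U$. We claim $I=\Id_2(A_E)$. Suppose not; then $I\not\subseteq\Id_2(A_{\Lambda_r})$ for some $r$.

For any finite dimensional superalgebra $C$, the ideal $C\otimes\Lambda_r^+$ annihilates every composition factor of $C_{\Lambda_r}$, as one sees from the filtration by the powers of $\Lambda_r^+$. So the algebras $Q(\Theta)$ attached to $C_{\Lambda_r}$ are quotients of $C$. In particular $d=\sup_rd_I(A_{\Lambda_r})$ is an integer. By Lemma \ref{lem:sign}, the Main Lemma \ref{lem:main} applies to the families $\{A_{\Lambda_r}\}$ and $\{B_{\Lambda_r}\}$. It gives an algebra $Q$ of dimension $d$ arising from $I$-factors in both. As $Q$ is a quotient of $A$ and of $B$, we have $Q_{ss}\mid U$.

Choose $C\in\mathcal C(A)$ of least dimension such that some $C_{\Lambda_r}$ has an $I$-factor $\Theta$ with $Q(\Theta)\cong Q$. Since $d_I(C_{\Lambda_r})\le d$, we may assume that its support $\Sigma$ is maximal. We have $\Ann(\Sigma)=N\otimes1+C\otimes\Lambda_r^+$, where $N$ is an ideal of $C$ with $C/N\cong Q$.

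Suppose $\fm\in\Max(C)$ does not contain $N$, and put $H=\fm_{\Lambda_r}$. Then $H+\Ann(\Sigma)=C_{\Lambda_r}$. The composition factors of $C_{\Lambda_r}/H$ are the spaces $(C/\fm)\otimes\theta$, with $\theta$ a monomial of $\Lambda_r$. Each is annihilated by $H$ but not by $C_{\Lambda_r}$, so none belongs to $\Sigma$. Lemma \ref{lem:descent} contradicts the choice of $C$. Hence $C_{ss}\cong Q_{ss}$ is a summand of $U$, and $I\subseteq\Id_2(C_{\Lambda_r})$. This is again a contradiction, and the claim follows.

Tensoring with $E$ preserves subdirect products. So Lemmas \ref{lem:fusion} and \ref{lem:sign} give a graded subalgebra $C$ of a finite power of $A$ with $\Id(E(C))=\Id(E(A))$ and $C_{ss}\mid U$. We conclude as in the proof of Theorem \ref{thm:fd}.
\end{proof}

\section{Grassmann envelopes in positive characteristic}\label{sec:counter}

In this section $F$ is any field of characteristic $p>0$, and we prove Theorem \ref{thm:counter}. For an ungraded associative algebra $H$ let $H[c]=H\oplus Hc$, where $c$ is odd, commutes with $H$, and $c^2=1$. Then $E(H[c])\cong H\otimes E$. If $H$ is regarded as purely even, then $E(H)=H\otimes E_0$.

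The idea is that $p$-th powers have zero derivative and do not see odd elements. We construct an algebra $G'$ which detects the derivatives of all polynomials on an algebra $H$, but not the polynomials themselves. In the presence of $G'$, the superalgebras $H$ and $H[c]$ become interchangeable.

Let $\varphi(x_1,\dots,x_k)$ be a multilinear central polynomial for $M_3(F)$ which is not an identity (see \cite[Chapter 1]{Rowen}). Put
\[
\tilde G=M_2(F[s])+tM_3(F[s,t])\subseteq M_3(F[s,t]),
\]
with $M_2$ in the upper left corner. The values of $\varphi$ on $\tilde G$ are scalar matrices. Let $t^j$ be the highest power of $t$ dividing all of them. We have $j\ge1$, because the corner contains no nonzero scalar matrix. By multilinearity there are $g_1,\dots,g_k\in\tilde G$ of the form $t^ie_{ab}$ with $\varphi(g_1,\dots,g_k)=\gamma t^j$, $\gamma\in F^*$. The $(1,1)$ entry of this value is nonzero, so after renumbering we may assume $g_1e_{11}=g_1$.

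Let $q>9k$ be a power of $p$, and put $f=\varphi^q$. Let $G$ be the quotient of $\tilde G$ by the ideal spanned by those $s^it^le_{ab}\in\tilde G$ for which
\[
i>kq,\quad\text{or}\quad l>jq,\quad\text{or}\quad l=jq\ \text{ and }\ (a,b)\ne(3,3).
\]
Let $O\subset G$ be the span of the elements $s^it^{jq}e_{33}$. Then $GO=OG=0$. Define
\[
G'=\bigl(G\otimes F[w]/(w^2)\bigr)/(O\otimes1),\qquad H=Fe_{11}+sG\subseteq G.
\]
These algebras are finite dimensional, with $G'/J(G')\cong M_2(F)$ and $H/J(H)\cong F$. Finally let
\[
A=G'[c]\times H[c],\qquad B=G'[c]\times H,\qquad\Gamma=\Id(G'\otimes E)\cap\Id(H).
\]
Then $A_{ss}=M_2(F)[c]\times F[c]$ and $B_{ss}=M_2(F)[c]\times F$. Their greatest common summand is the simple superalgebra $M_2(F)[c]$.

\begin{claim}\label{cl:equal}
$\Id(E(A))=\Id(E(B))=\Gamma$.
\end{claim}

\begin{proof}
Since $H\subseteq H\otimes E_0\subseteq H\otimes E$, it suffices to show that every $g\in\Gamma$ vanishes on $H\otimes E$. For tuples $a,b$ in $G\otimes E$ write $g(a+wb)=g(a)+wg'(a;b)$, where $g'$ is linear in $b$. As $g$ vanishes on $G'\otimes E$, we have $g'(a;b)=0$.

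Suppose $b$ has a single nonzero entry $h\otimes\theta$, with $\theta\neq1$ a monomial of $E$. All products containing $\theta$ twice vanish, so $g(a+b)=g(a)+g'(a;b)=g(a)$. Every tuple in $H\otimes E$ is reached from a tuple in $H\otimes1$ by finitely many such steps, and $g$ vanishes on $H$.
\end{proof}

\begin{claim}\label{cl:poly}
For every $n\ge1$ the polynomial $f_n=f(x_1z^n,x_2,\dots,x_k)$ is an identity of $G'\otimes E$ and is not an identity of $H$.
\end{claim}

\begin{proof}
Write $E[w]=E\otimes F[w]/(w^2)$, with $w$ even, and evaluate $\varphi$ on $k$ matrices from $\tilde G\otimes E[w]$. Split each matrix into a part with even entries and a part with odd entries. The value is $\lambda+\nu$. Here $\lambda$, the value at the even parts, is a scalar in $t^jF[s,t]\otimes E_0[w]$. The entries of $\nu$ lie in the ideal generated by $9k$ odd elements. These anticommute and have square zero, so $\nu^q=0$. Since $\lambda$ is central, the value of $f$ is $\lambda^q$.

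The monomials of $E_0[w]$ other than $1$ commute and have square zero. Hence $\lambda^q\in t^{jq}F[s,t]$, and its image in $G\otimes E[w]$ lies in $O\otimes1$. Thus $f$, and with it $f_n$, vanishes on $G'\otimes E$.

On the other hand, the substitution $x_i=sg_i$, $z=e_{11}$ in $H$ gives $f_n$ the value $\gamma^qs^{kq}t^{jq}e_{33}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose $\Id(E(D))=\Gamma$ and $D_{ss}$ is $0$ or $M_2(F)[c]$. The superalgebra $D$ is associative, so the kernel $N$ of $D\to D_{ss}$ is its largest nilpotent graded ideal. Say $N^n=0$.

The values of the polynomials of $\Id(H)$ on $E(D)$ form an ideal. The algebra $H$ satisfies $[x,y]^{kq+1}$, whereas $[e_{12},e_{21}]$ is invertible in $M_2(F)$. So this ideal maps onto $E(D)/E(N)$, which is $0$ or $M_2(F)\otimes E$. Consequently every tuple $a$ in $E(D)$ can be written as $a=b+\tau(d)$, where $b$ is a tuple in $E(N)$, $\tau$ is a tuple of polynomials from $\Id(H)$, and $d$ is a tuple in $E(D)$.

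Let $x$ denote all the variables of $f_n$, and let $y$ be new variables. The polynomial $f_n(x+\tau(y))-f_n(x)$ lies in $\Id(H)$. By Claim \ref{cl:poly} it also lies in $\Id(G'\otimes E)$. So it belongs to $\Gamma$, and $f_n(a)=f_n(b)$. But $f_n(b)=0$, since every monomial of $f_n$ has degree greater than $n$. Thus $f_n\in\Id(E(D))=\Gamma\subseteq\Id(H)$, contrary to Claim \ref{cl:poly}. Together with Claim \ref{cl:equal}, this proves the theorem.
\end{proof}

\section{$G$-graded algebras and other structures}\label{sec:graded}

Let $G$ now be any group. Following Bahturin and Yasumura \cite{BY}, we encode a $G$-grading by adding the projections $\pi_g$, $g\in G$, to the signature. A graded polynomial is translated by replacing each variable of degree $g$ by $\pi_g(x)$. Conversely, on algebras whose support lies in a finite set $S$, a polynomial in the enlarged signature is translated by substituting for each variable a sum of variables of degrees $g\in S$. Graded identities determine the support. So two algebras with finite support have the same graded identities if and only if they have the same identities in the enlarged signature. A subalgebra, in this signature, of a finite power of a graded algebra is again graded. Theorems \ref{thm:fd} and \ref{thm:super}, with their last assertions, therefore give the following.

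\begin{corollary}
Let $G$ be any group and $B$ a finite dimensional algebra, not necessarily associative.
\begin{enumerate}
\item Suppose $B$ is $G$-graded and $F$ is algebraically closed or finite. Among the finite dimensional $G$-graded algebras with the same graded identities as $B$, there is one whose graded semisimple part is a graded direct summand of that of every other.
\item Suppose $B$ is $\mathbb Z_2\times G$-graded and $F$ is algebraically closed of characteristic zero. The same holds among the finite dimensional $\mathbb Z_2\times G$-graded algebras whose Grassmann envelopes have the same $G$-graded identities as $E(B)$.
\end{enumerate}
\end{corollary}

For associative algebras, finite $G$ and algebraically closed $F$ of characteristic zero, these are the graded theorems of \cite{AK}. In (1) the characteristic may divide the order of $G$.

In the same way, Theorem \ref{thm:fd} applies to algebras with involution, with derivations, or with an action of any Hopf algebra, and to Lie, Jordan and alternative algebras. For example, over an algebraically closed field of characteristic zero, every variety generated by a finite dimensional Lie algebra has a finite dimensional generator whose Levi subalgebra is isomorphic to a direct summand of the Levi subalgebra of every finite dimensional generator.

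\end{document}
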